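\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\ve}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\title{Optimal error bounds for the Brascamp-Lieb moment inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal error bounds, in terms of variance, for the
Brascamp-Lieb moment inequality, and describe extremal laws. In particular, a
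relative loss $\delta$ of variance forces a relative error of order at least
$\delta/\sqrt{\log(1/\delta)}$; the best constant is found for every $\delta$.
\end{abstract}

\section{Introduction}

Multiplying a Gaussian density by a log-concave function can only lower the
centered absolute moments of a linear functional. This is the moment inequality
of Brascamp and Lieb \cite[Theorem~5.1]{bl}, a standard source of a priori
bounds for Gibbs measures such as those of gradient interface models \cite{fs}.
Caffarelli \cite{ca} and Harg\'e \cite{hg} showed that powers may be replaced by
arbitrary convex functions. Using Skorokhod embedding, Hariya \cite{ha} bounded
the error in the inequality from both sides in terms of the loss of variance.

In this paper we find the optimal bounds of this kind. Let $Y$ be a
nondegenerate Gaussian vector in $\R^n$, and let the law of $X$ have a density
proportional to $e^{-V}$ relative to that of $Y$, with
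$V:\R^n\to(-\infty,\infty]$ convex. Fix $v\in\R^n$ with $\var(v\cdot Y)=1$; this
normalization amounts to rescaling the test function. Put
\[
 Z=v\cdot Y-E[v\cdot Y],\qquad \xi=v\cdot X-E[v\cdot X].
\]
Let $\p(t;\cdot)$ be the centered normal density with variance $t$. We write
$\gamma$, $\varphi$ and $\Phi$ for the law, density and distribution function
of $Z$. By Pr\'ekopa's theorem (see \cite[Theorem~4.3]{bl}), the law $\mu$ of
$\xi$ belongs to the set $\M$ of centered probability measures on $\R$ with a
log-concave density relative to $\gamma$. Every member of $\M$ arises in this
way. For $0<\delta<1$, let $\M_\delta$ consist of the members with variance
$1-\delta$; we shall see that these sets exhaust $\M\setminus\{\gamma\}$.

Throughout, $\psi$ is a convex function on $\R$ with $E[\psi(Z)]<\infty$, and
$\psi''(dx)$ is its distributional second derivative. The error to be
estimated is
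\[
 D_\psi(\mu):=E[\psi(Z)]-E[\psi(\xi)].
\]
Theorem~1.1 of \cite{ha} says that, for $\mu\in\M_\delta$ and conjugate
exponents $p,q>1$,
\begin{align}
 D_\psi(\mu)&\ge\frac12\int_\R\psi''(dx)\int_0^{\delta^2}
 \p\bigl(s;\sqrt{x^2+1}\bigr)\,ds,\label{oldlow}\\
 D_\psi(\mu)&\le(1+q)^{\frac1{2q}}\,\delta^{\frac1{2p}}
 \int_\R\varphi\Bigl(\frac{x}{\sqrt{1+q}}\Bigr)\psi''(dx).\label{oldup}
\end{align}
The right-hand side of \eqref{oldlow} is at most
$\delta e^{-1/(2\delta^2)}(E[\psi(Z)]-\psi(0))$, so the two bounds are very far
apart for small $\delta$.

Let $\tau_\delta\in\M_\delta$ be the law of $Z$ conditioned on $|Z|<\beta$,
and define $\ve(\delta)$, by
\[
 \frac{2\beta\varphi(\beta)}{2\Phi(\beta)-1}=\delta,\qquad
 \ve(\delta):=1-\frac{1-e^{-\beta^2/2}}{2\Phi(\beta)-1}.
\]

\begin{thm}\label{t1}
Let $0<\delta<1$ and $\mu\in\M_\delta$.
\begin{enumerate}[(i)]
\item For every $\psi$,
\begin{equation}\label{low}
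 D_\psi(\mu)\ge\ve(\delta)\bigl(E[\psi(Z)]-\psi(0)\bigr),
\end{equation}
with equality when $\psi(x)=|x|$ and $\mu=\tau_\delta$. Moreover,
\begin{equation}\label{eps}
 \ve(\delta)\ge\frac{\delta}{1+\sqrt{(3\pi/2)\log(1/\delta)}},\qquad
 \ve(\delta)\sim\frac{\sqrt\pi\,\delta}{2\sqrt{\log(1/\delta)}}
 \quad(\delta\to0).
\end{equation}
\item For every $\psi$,
\begin{equation}\label{up}
 D_\psi(\mu)\le\frac1{\sqrt{2\pi}}\int_\R
 \bigl(\delta\wedge e^{-x^2/2}\bigr)\,\psi''(dx),
\end{equation}
and $1/\sqrt{2\pi}$ cannot be replaced by a smaller absolute constant.
\end{enumerate}
\end{thm}

We next ask for the best bounds when $\psi$ is fixed as well. Write the density
of $\mu\in\M$ as $\varphi e^{-U}$ on the interior $I_\mu$ of its support, with
$U$ convex. The \emph{singular set} $S(\mu)$ consists of the finite endpoints
of $I_\mu$ and the support of $U''$ in $I_\mu$. We single out three subsets of
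$\M$:
\begin{itemize}
\item $\cE$: on $I_\mu$, the function $U$ is a maximum of two affine functions;
\item $\cT$: on $I_\mu$, the function $U$ is affine (recentered truncated
Gaussians);
\item $\cK$: the set $S(\mu)$ is a single point $c$. That is, either $I_\mu=\R$
and $U$ is the sum of an affine function and $\lambda|x-c|$ with $\lambda>0$,
or $\mu\in\cT$ and $I_\mu$ is a half-line.
\end{itemize}
A subscript $\delta$ denotes intersection with $\M_\delta$. The family
$\cE_\delta$ has three parameters. The families $\cT_\delta$ and $\cK_\delta$
are arcs with the same two endpoints $\rho_+$ and $\rho_-$, whose supports are
$[-c_\delta,\infty)$ and $(-\infty,c_\delta]$ for some $c_\delta>0$
(Lemma~\ref{arcs}).

We call $\psi''$ \emph{unimodal} if, for some $m\in\R$, it is the sum of a
possible atom at $m$ and a density that is nondecreasing on $(-\infty,m)$ and
nonincreasing on $(m,\infty)$. We call it \emph{U-shaped} if it has a density
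with the opposite monotonicities.

\begin{thm}\label{t2}
Let $0<\delta<1$, and consider the extrema of $D_\psi$ over $\M_\delta$.
\begin{enumerate}[(i)]
\item For every $\psi$, the minimum and the maximum are attained in
$\cE_\delta$.
\item If $\psi''$ is unimodal, the minimum is attained in $\cT_\delta$ and the
maximum in $\cK_\delta$. If $\psi''$ is U-shaped, the two arcs exchange roles.
If $\psi''$ has a nondecreasing density, the minimum is attained at $\rho_+$
and the maximum at $\rho_-$.
\item If $\psi(x)=|x|^p$, then $\tau_\delta$ is a minimizer for $1\le p\le2$
and a maximizer for $p\ge2$.
\end{enumerate}
\end{thm}

To see what this means for bounds of the form \eqref{oldlow} and \eqref{oldup},
set
\[
 C_\mu(x):=\int_\R(y-x)^+\mu(dy),\qquad H_\mu:=C_\gamma-C_\mu .
\]
We have $D_\psi(\mu)=\int H_\mu\,d\psi''$ (see \eqref{DH}). Applying (ii) to the
functions $(\,\cdot-x)^+$, we obtain for every $\psi$ and $\mu\in\M_\delta$
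\begin{equation}\label{kernels}
 \int_\R\min_{\nu\in\cT_\delta}H_\nu(x)\,\psi''(dx)\le D_\psi(\mu)
 \le\int_\R\max_{\nu\in\cK_\delta}H_\nu(x)\,\psi''(dx),
\end{equation}
and neither integrand can be improved at any $x$, for any $\delta$.

For small $\delta$, the remaining optimization can be carried out
asymptotically, with no assumption on the shape of $\psi''$. Put
\[
 R:=\sqrt{2\log(1/\delta)},\qquad
 \Lambda(t):=\int_0^1dr\,(1-r)\int_\R\p(1-r^2;x-rt)\,\psi''(dx).
\]

\begin{thm}\label{t3}
Suppose that $\psi$ is not affine and $\sup_x\psi''([x,x+1])<\infty$. Then, as
$\delta\to0$,
\[
 \min_{\M_\delta}D_\psi\sim\delta\min_{|t|\le R}\Lambda(t),\qquad
 \max_{\M_\delta}D_\psi\sim\delta\sup_{t\in\R}\Lambda(t).
\]
If $\psi''(\R)<\infty$, the minimum is asymptotic to
$\frac\delta R\min\{\int\Phi\,d\psi'',\int(1-\Phi)\,d\psi''\}$.
\end{thm}

For instance, the extreme values of $E[|Z|]-E[|\xi|]$ are asymptotic to
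$\delta/R$ and $(\sqrt{\pi/2}-\sqrt{2/\pi})\,\delta$.

\begin{rem}
(1) We know of no earlier improvement of \eqref{oldlow}. The bound \eqref{up}
contains \eqref{oldup} with $\delta^{1/p}$ in place of $\delta^{1/(2p)}$, since
$\delta\wedge e^{-x^2/2}\le\delta^{1/p}e^{-x^2/(2q)}$. It is the easy part of
the paper. It follows by Stein's method from the known fact that the Stein
kernel of $\mu$ is at most one; see \cite{hjs,fa}, and \cite{cf} for related
stability estimates.

(2) Theorem~\ref{t2}\,(i) is an instance of the generalized localization of
Fradelizi and Gu\'edon \cite{fg}, whose extreme point argument we adapt. For
log-concave laws with given mean and variance, the two-piece reduction is used
in \cite{pi,gz} to obtain sharp tail bounds. Parts (ii) and (iii) rest on
counting crossings of densities, a classical device used for sharp log-concave
moment comparisons in \cite{ent,ei,mrtt}. Those works concern the
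scale-invariant log-concave class, and do not compare with a Gaussian of
prescribed variance.
\end{rem}

Section~\ref{sproof} contains the proofs. We obtain \eqref{up} in
Subsection~\ref{sup}, Theorem~\ref{t2} in Subsection~\ref{st2}, \eqref{low} and
\eqref{eps} in Subsection~\ref{slow}, and Theorem~\ref{t3} in
Subsection~\ref{st3}. Two lemmas on the extremal families are proved in
Subsections~\ref{sarcs} and \ref{ssym}. The appendix extends \eqref{low} to all
convex functions on $\R^n$, with the optimal order in $\delta$.

We write $x\wedge y$ and $x\vee y$ for the minimum and the maximum, and
$x^+=x\vee0$. The density and distribution function of $\mu$ are denoted by
$f$ and $F$, and $\bar F=1-F$. The density is taken to vanish outside $I_\mu$.

\section{Proofs of the theorems}\label{sproof}

Taylor's formula at the origin and Fubini's theorem give, for any centered
$\mu$,
\[
 \int\psi\,d\mu-\psi(0)=\int_\R\bigl(C_\mu(x)-(-x)^+\bigr)\,\psi''(dx),
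\]
with a nonnegative integrand. For $\mu=\gamma$ the integrand is
$C_\gamma(|x|)$. Hence
\begin{equation}\label{DH}
 D_\psi(\mu)=\int_\R H_\mu\,d\psi'',\qquad
 E[\psi(Z)]-\psi(0)=\int_\R C_\gamma(|x|)\,\psi''(dx),
\end{equation}
and
\begin{equation}\label{dom}
 H_\mu(x)\le C_\gamma(|x|)\le\varphi(x).
\end{equation}
Reflecting $\mu$ about the origin replaces $H_\mu(x)$ by $H_\mu(-x)$.

\subsection{Proof of \eqref{up}}\label{sup}

For $\mu\in\M$ set
\[
 u(y):=\int_y^\infty zf(z)\,dz,\qquad w:=f-u,\qquad
 G(x,y):=\int_0^1r\,\p(1-r^2;x-ry)\,dr.
\]
The ratio $u/f$ is the Stein kernel of $\mu$. As $\mu$ is centered, $u$ is
nonnegative and vanishes outside $I_\mu$, and
\begin{equation}\label{stein}
 E[\xi g(\xi)]=\int_\R g'(y)u(y)\,dy
\end{equation}
whenever $g\in C^1(\R)$ and $g'$ has polynomial growth.

\begin{lem}\label{rep}
Let $\mu\in\M$.
\begin{enumerate}[(1)]
\item The function $w\circ F^{-1}$ is concave on $(0,1)$, with derivative
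$-U'\circ F^{-1}$. Moreover, $0\le w\le f$ and $\int w=1-\var(\mu)$.
\item $\bar F(y)\le\bar F(t)e^{-(y^2-t^2)/2}$ for $0\le t\le y$.
\item $H_\mu(x)=\int_\R G(x,y)w(y)\,dy$ for all $x\in\R$.
\end{enumerate}
\end{lem}

\begin{proof}
On $I_\mu$ we have $w'=f'+yf=-U'f$ a.e., which gives the derivative and the
concavity. At each end of $I_\mu$ the limit of $w$ is that of $f$, so $w\ge0$.
The rest of (1) follows from $u\ge0$ and \eqref{stein}. For $y\ge0$ we now have
$f(y)\ge u(y)\ge y\bar F(y)$. Thus $\bar F(y)e^{y^2/2}$ is nonincreasing, which
is (2).

For (3), take $\xi$ and $Z$ independent, and let $h''$ be continuous with
compact support. By \eqref{stein} and Gaussian integration by parts, for
$0<r<1$,
\[
 \frac d{dr}E\bigl[h\bigl(r\xi+\sqrt{1-r^2}\,Z\bigr)\bigr]
 =-r\int_\R E\bigl[h''\bigl(ry+\sqrt{1-r^2}\,Z\bigr)\bigr]w(y)\,dy.
\]
Integrating in $r$ shows that the two sides of (3) have the same integral
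against $h''$. Both are continuous in $x$, so they coincide.
\end{proof}

In particular $H_\mu\ge0$, which is the Brascamp-Lieb inequality, and
$\var(\mu)<1$ unless $\mu=\gamma$.

\begin{proof}[Proof of Theorem~\ref{t1}\,(ii)]
Since $G\le\varphi(0)\int_0^1r(1-r^2)^{-1/2}dr=\varphi(0)$, the lemma gives
$H_\mu\le\varphi(0)\delta$. Together with \eqref{DH} and \eqref{dom}, this is
\eqref{up}. For $\psi(x)=|x|$, both sides tend to $\sqrt{2/\pi}$ as
$\delta\to1$, so the constant is optimal.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}}\label{st2}

We give $\M$ the weak topology. The proofs of the next two lemmas are deferred.

\begin{lem}\label{arcs}
(1) Every sequence in $\M$ has a subsequence converging to a member of $\M$ or
to the point mass at $0$. Along it, the variance, $C_\mu(x)$ and $D_\psi(\mu)$
converge to their values at the limit. If the terms lie in one of
$\cE,\cT,\cK$ and the limit lies in $\M_\delta$, then the limit lies in the same
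family.

(2) The sets $\cT_\delta$ and $\cK_\delta$ are arcs with endpoints $\rho_\pm$.
For each $|c|\le c_\delta$, exactly one member of $\cK_\delta$ has singular set
$\{c\}$.
\end{lem}

\begin{lem}\label{sym}
Let $\nu\in\cT_\delta$. Then $\int|x|^pd\nu\le\int|x|^pd\tau_\delta$ for
$1\le p\le2$, and the reverse inequality holds for $p\ge2$.
\end{lem}

By Lemma~\ref{arcs}, $\M_\delta$ is compact and $D_\psi$ attains its extrema
on it. For $\mu,\nu\in\M_\delta$ put
\[
 J_{\nu,\mu}(x):=\int_{-\infty}^x\bigl(C_\nu(y)-C_\mu(y)\bigr)\,dy .
\]
The main step is the following comparison.

\begin{prop}\label{sweep}
Let $\mu\in\M_\delta$. Then $J_{\rho_+,\mu}\le0\le J_{\rho_-,\mu}$. Moreover,
for every $m\in\R$ there are $\tau\in\cT_\delta$ and $\kappa\in\cK_\delta$ such
that
\[
 (x-m)J_{\tau,\mu}(x)\ge0,\qquad(x-m)J_{\mu,\kappa}(x)\ge0
 \qquad\text{for all }x\in\R.
\]
\end{prop}

\begin{proof}
Say that a function \emph{shows} a sequence of signs if it takes values of
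these strict signs at some increasing sequence of points. If a locally
absolutely continuous function vanishing at $\pm\infty$ shows an alternating
sequence of length $k$, then its derivative shows the alternating sequence of
length $k+1$ with the same first sign, at points outside any prescribed null
set. Let $\nu\in\M_\delta$ have density $g$, and let $J=J_{\nu,\mu}$. Then
$J'''=g-f$ a.e. Since the two laws have the same mean and variance, $J$, $J'$
and $J''$ vanish at $\pm\infty$.

Let $\nu\in\cT_\delta$. Then $\{g>f\}\subset I_\nu$, and $\{f>g\}\cap I_\nu$ is
an interval or empty, because $f/g$ is log-concave on $I_\nu$. So $g-f$ does
not show $(-,+,-)$ within $I_\nu$, and hence does not show $(+,-,+,-,+)$ on
$\R$. Therefore
\begin{equation}\label{no}
 J\text{ does not show }(+,-).
\end{equation}
If $\nu=\rho_+$, then $I_\nu$ is unbounded to the right, so $g-f$ does not even
show $(+,-,+,-)$. This gives $J_{\rho_+,\mu}\le0$, and reflection gives
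$J_{\rho_-,\mu}\ge0$.

Now let $\nu\in\cK_\delta$ with $S(\nu)=\{c\}$. On each side of $c$, the set
$\{f>g\}$ is an interval or empty. Of any three points other than $c$, two lie
on the same side. Thus $f-g$ does not show $(+,-,+,-,+)$, and \eqref{no} holds
for $J=J_{\mu,\nu}$.

On either arc we thus have a family of functions $J$ satisfying \eqref{no},
depending continuously on $\nu$ at each $x$. At one endpoint $J\le0$, and at
the other $J\ge0$. Consider the subsets
\[
 \{\nu:J(x)>0\text{ for some }x<m\},\qquad
 \{\nu:J(x)<0\text{ for some }x>m\}
\]
of the arc. They are open, they are disjoint by \eqref{no}, and each omits an
endpoint. By connectedness, some $\nu$ lies in neither.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}\,(ii) and (iii)]
Let $\mu\in\M_\delta$, and take $\tau,\kappa$ as in the proposition, with $m$
the point in the definition of unimodal or U-shaped. By \eqref{DH},
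\[
 D_\psi(\mu)-D_\psi(\tau)=\int J_{\tau,\mu}'\,d\psi'',\qquad
 D_\psi(\kappa)-D_\psi(\mu)=\int J_{\mu,\kappa}'\,d\psi''.
\]
The integrals converge absolutely by \eqref{DH} and \eqref{dom}. For both
functions $J$ we have $J'(m)\ge0$. Also $\int_s^tJ'=J(t)-J(s)\ge0$ whenever
$-\infty\le s\le m\le t\le\infty$, and $\int_\R J'=0$.

In the unimodal case, the superlevel sets of the density of $\psi''$ are such
intervals $(s,t)$, up to null sets. In the U-shaped case they are complements
of such intervals. Integrating over the levels, we find that both differences
are nonnegative in the first case and nonpositive in the second. For a
nondecreasing density the superlevel sets are half-lines $(s,\infty)$, and we
use $J_{\rho_+,\mu}\le0\le J_{\rho_-,\mu}$ in the same way. This proves (ii).

For $\psi(x)=|x|^p$, the measure $\psi''$ is unimodal if $1\le p\le2$ and
U-shaped if $p\ge2$. So (iii) follows from (ii) and Lemma~\ref{sym}.
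\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}\,(i)]
We treat the maximum; the minimum is handled identically. Given
$\mu\in\M_\delta$, we seek $\nu\in\cE_\delta$ with
$D_\psi(\nu)\ge D_\psi(\mu)$.

First let $\mu$ be supported in $[-N,N]$. The members of $\M_\delta$ supported
there form a compact set $\mathcal A$. Among the maximizers of $D_\psi$ on
$\mathcal A$, choose $\nu$ with the largest value of $\int H_\nu^2$, and write
its density as $\varphi e^{-U}$. Suppose that $\nu\notin\cE$. Then $U''$
charges two disjoint compact intervals $I_1,I_2\subset I_\nu$. Choose $W_j$
with $W_j''=\mathbf 1_{I_j}U''$. The functions $1,x,W_1,W_2$ are linearly
independent on $I_\nu$, so some nonzero combination $W$ of them is orthogonal
to $1,x,x^2$ in $L^2(\nu)$. This $W$ is bounded on $I_\nu$, and $|W''|$ is at
most a multiple of $U''$. Hence for small $|\eta|$,
\[
 \bigl(U-\log(1+\eta W)\bigr)''
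 =U''-\frac{\eta W''}{1+\eta W}+\frac{\eta^2(W')^2}{(1+\eta W)^2}\ge0
\]
as measures on $I_\nu$. So the measures $(1\pm\eta W)\nu$ lie in $\mathcal A$
and have midpoint $\nu$. As $D_\psi$ is affine, both are maximizers. This
contradicts the strict convexity of $\nu\mapsto\int H_\nu^2$.

In general, condition $\mu$ on $[-N,N]$ and recenter it. The resulting
$\mu_N\in\M_{\delta_N}$ converge to $\mu$, and there are
$\nu_N\in\cE_{\delta_N}$ with $D_\psi(\nu_N)\ge D_\psi(\mu_N)$. By
Lemma~\ref{arcs}\,(1), any limit point of the $\nu_N$ has the required
properties.
\end{proof}

\subsection{Proof of \eqref{low} and \eqref{eps}}\label{slow}

The next lemma shows that, for each $\mu$, the worst test function in
\eqref{low} is $|x|$.

\begin{lem}\label{ratio}
For $\mu\in\M$ and $x\in\R$,
\[
 \frac{H_\mu(x)}{C_\gamma(|x|)}\ge\frac{H_\mu(0)}{C_\gamma(0)}
 =1-\frac{E[|\xi|]}{E[|Z|]}.
\]
\end{lem}

\begin{proof}
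From $C_\mu=u-x\bar F$, $C_\mu'=-\bar F$ and $C_\mu''=f$ we get
$C_\mu''+xC_\mu'-C_\mu=w$ a.e. For $\gamma$ the right-hand side is zero.
Therefore the locally absolutely continuous function
$\omega:=(H_\mu'C_\gamma-H_\mu C_\gamma')/\varphi$ satisfies
$\omega'=-wC_\gamma/\varphi\le0$. As $x\to\infty$, the functions $H_\mu$ and
$H_\mu'$ stay bounded, while $C_\gamma/\varphi$ and $C_\gamma'/\varphi$ tend to
$0$. Hence $\omega\ge0$, and $H_\mu/C_\gamma$ is nondecreasing. This settles
$x\ge0$, and reflection settles $x<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}\,(i)]
By Theorem~\ref{t2}\,(iii) with $p=1$,
\[
 E[|\xi|]\le\int|x|\,d\tau_\delta=(1-\ve(\delta))E[|Z|].
\]
Lemma~\ref{ratio} and \eqref{DH} now give \eqref{low} and the case of equality.
Next, the definitions yield
\[
 \frac{\ve(\delta)}\delta
 =\frac1\beta\Bigl(\sqrt{\frac\pi2}-\frac{1-\Phi(\beta)}{\varphi(\beta)}\Bigr)
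 =\int_0^\infty\frac{1-e^{-\beta t}}{\beta t}\,te^{-t^2/2}\,dt,\qquad
 \frac1\delta=\frac1\beta\int_0^\beta e^{(\beta^2-y^2)/2}\,dy.
\]
Using $(1-e^{-z})/z\ge1/(1+z)$ and Jensen's inequality, we get
$\ve(\delta)/\delta\ge1/(1+\beta\sqrt{\pi/2})$ and $1/\delta\ge e^{\beta^2/3}$.
This proves the inequality in \eqref{eps}. As $\delta\to0$ we have
$\beta\sim R$ and $\beta\ve(\delta)/\delta\to\sqrt{\pi/2}$, which proves the
rest.
\end{proof}

\subsection{Proof of Theorem~\ref{t3}}\label{st3}

Set $\Gamma(y):=\int G(x,y)\,\psi''(dx)$. We have
$\p(s;x)\le s^{-1/2}\varphi(x)$ for $s\le1$. By the hypothesis and dominated
convergence, $\Gamma$ and $\Lambda$ are therefore bounded, continuous and
strictly positive. By Lemma~\ref{rep}, $D_\psi(\mu)=\int\Gamma w$.

For a real $t$ in the closure of $I_\mu$, define
\[
 T_t(y):=\mathbf 1_{I_\mu}(y)
 \Bigl(\frac{F(y)}{F(t)}\wedge\frac{\bar F(y)}{\bar F(t)}\Bigr),\qquad
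 A_\mu(t):=\frac{\int\Gamma\,T_t}{\int T_t},
\]
where a quotient with zero denominator is $+\infty$. Expand the nonnegative
concave function $w\circ F^{-1}$ by means of its boundary values and the Green
function of $(0,1)$. This gives $w=\int T_t\,\sigma(dt)$ for a positive measure
$\sigma$ carried by $S(\mu)$. Consequently, for $\mu\in\M_\delta$,
\begin{equation}\label{mix}
 \frac{D_\psi(\mu)}\delta=\int A_\mu(t)\,\pi_\mu(dt),\qquad
 \pi_\mu(dt):=\frac1\delta\Bigl(\int T_t\Bigr)\sigma(dt),
\end{equation}
and $\pi_\mu$ is a probability measure.

\begin{lem}\label{asy}
As $\delta\to0$, uniformly in $\mu\in\M_\delta$, we have
\[
 \sup_t\bigl|A_\mu(t)/\Lambda(t)-1\bigr|\to0,\qquad
 \pi_\mu(\{|t|\ge R+2\})\to0 .
\]
In addition, $\min_{|t|\le R+2}\Lambda(t)\sim\min_{|t|\le R}\Lambda(t)$.
\end{lem}

\begin{proof}
We first check that $A_\gamma=\Lambda$. The derivative of the bivariate normal
distribution function in the correlation is the bivariate density, so
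\[
 \Phi(y\wedge t)\bigl(1-\Phi(y\vee t)\bigr)
 =\varphi(t)\int_0^1\p(1-s^2;y-st)\,ds.
\]
For $\mu=\gamma$, the left-hand side is proportional to $T_t(y)$. Thus
\[
 A_\gamma(t)=\int_0^1\!\!\int_0^1r\,dr\,ds\int_\R
 \p(1-r^2s^2;x-rst)\,\psi''(dx)=\Lambda(t).
\]

Let $\mu_k\in\M$ have variances tending to $1$. By \eqref{up} and
Lemma~\ref{rep}\,(2), $F_k-\Phi\to0$ uniformly and in $L^1(\R)$. If
$t_k\to t\in\R$, it follows that $A_{\mu_k}(t_k)\to\Lambda(t)$. Suppose that
$t_k\to\infty$. Then $T_{t_k}=F_k/F_k(t_k)$ to the left of $t_k$, while
$\int_{t_k}^\infty T_{t_k}\le1/t_k$ by Lemma~\ref{rep}\,(2). Since $\Gamma$ is
bounded and positive,
\begin{equation}\label{far}
 A_{\mu_k}(t_k)\sim\frac1{t_k}\int_{-\infty}^{t_k}\Gamma(y)\Phi(y)\,dy .
\end{equation}
This applies to $\mu_k=\gamma$ too, so $A_{\mu_k}(t_k)\sim\Lambda(t_k)$. The
case $t_k\to-\infty$ follows by reflection, and the first assertion is proved.
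The integral in \eqref{far} increases with $t_k$, so
$\Lambda(t)\ge(1-o(1))\Lambda(R)$ for $R\le t\le R+2$. With the reflected
statement, this gives the last assertion.

Finally, for small $\delta$ and $t\ge R+2$,
\[
 \int T_t\le\frac{t+C_\mu(t)}{F(t)}+\frac1t\le2t,\qquad
 \int_{R+1}^\infty T_t\ge\frac{t-R-1}2\ge\frac t{2(R+2)} .
\]
Hence, by $w\le f$ and Lemma~\ref{rep}\,(2),
\[
 \delta\,\pi_\mu([R+2,\infty))\le4(R+2)\int_{R+1}^\infty w
 \le4(R+2)e^{-(R+1)^2/2}\le4(R+2)e^{-R}\delta .
\]
The left tail is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
By \eqref{mix} and the lemma, uniformly on $\M_\delta$,
\[
 (1-o(1))\min_{|t|\le R}\Lambda(t)\le D_\psi(\mu)/\delta
 \le(1+o(1))\sup_t\Lambda(t).
\]
To see that these bounds are reached, we show that $c_\delta\ge R$ for small
$\delta$. Write $c=c_\delta$. The density of $\rho_-$ is
$f(y)=\varphi(y-\theta)/\Phi(c-\theta)$ on $(-\infty,c)$, and centering means
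that $\theta=f(c-)$. There $w=\theta F$, so $\delta=\theta c$. As $\delta\to0$
we have $\rho_-\to\gamma$, and so $c\to\infty$. Eventually
$\delta\ge c\,\varphi(c-\theta)\ge c\,\varphi(c)\ge e^{-c^2/2}$, as claimed.
By Lemma~\ref{arcs}\,(2), for each $|t|\le R$ there is then a
$\mu\in\cK_\delta$ with $\pi_\mu$ concentrated at $t$. For it,
$D_\psi(\mu)=\delta A_\mu(t)\sim\delta\Lambda(t)$, uniformly in $t$. This
proves both asymptotic formulas.

If $\psi''(\R)<\infty$, write, for $t>0$,
\[
 t\Lambda(t)=\int_\R\psi''(dx)\int_0^t
 \Bigl(1-\frac zt\Bigr)\p\Bigl(1-\frac{z^2}{t^2};x-z\Bigr)dz .
\]
The inner integrand is at most $\varphi(x-z)$ and converges to it as
$t\to\infty$. So $t\Lambda(t)\to\int\Phi\,d\psi''$, and likewise
$t\Lambda(-t)\to\int(1-\Phi)\,d\psi''$. As $\Lambda$ is continuous and
positive, the last claim follows.
\end{proof}

\subsection{Proof of Lemma~\ref{arcs}}\label{sarcs}

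\begin{proof}[Proof of (1)]
Lemma~\ref{rep}\,(2) and its reflection give tightness and the convergence of
moments and of $C_\mu(x)$. The convergence of $D_\psi$ follows from \eqref{DH},
\eqref{dom} and dominated convergence. We use the standard fact that a weak
limit of log-concave densities on $\R$ is either a point mass or has a
log-concave density, in which case the densities converge a.e.\ (see
\cite[Section~2]{cs}). So a nondegenerate limit $\mu$ of $\mu_k\in\M$ lies in
$\M$, and the convex functions $U_k$ converge to $U$ locally uniformly on
$I_\mu$.

If an open interval misses $S(\mu_k)$ for infinitely many $k$, then each of
the corresponding $f_k/\varphi$ is zero or log-affine on it. The same then
holds for $f/\varphi$. Thus every point of $S(\mu)$ is a limit of points of
$S(\mu_k)$, and every point of $S(\mu)\cap I_\mu$ is a limit of points of
$S(\mu_k)\cap I_{\mu_k}$. Since $S(\mu)\ne\emptyset$ for $\mu\ne\gamma$, the
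assertion on $\cE,\cT,\cK$ follows. We also see that the singular point is a
continuous function on $\cK_\delta$.
\end{proof}

\begin{proof}[Proof of (2)]
We begin with an observation: if $\mu\ne\nu$ lie in $\M$, then
\begin{equation}\label{mono}
 d\nu/d\mu\text{ log-concave}\quad\Longrightarrow\quad\var(\nu)<\var(\mu).
\end{equation}
Indeed, if $g$ is the density of $\nu$, then $\{g>f\}$ is an interval. It is
bounded, because the masses and the means agree. If $x_1,x_2$ are its
endpoints, then $\var(\nu)-\var(\mu)=\int(x-x_1)(x-x_2)(g-f)\,dx<0$.

Multiply a density of the form $\varphi e^{-U}$ by $e^{\theta x}$ and
normalize. The mean increases strictly with $\theta$ and runs through the
interior of the support. Hence for $-\infty\le a<0<b\le\infty$ there is a
unique $\tau_{a,b}\in\cT$ living on $(a,b)$. Likewise, for $c\in\R$ and
$\lambda\ge0$ there is a unique $\kappa_{c,\lambda}\in\M$ living on $\R$ with
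$U-\lambda|x-c|$ affine. Both depend continuously on their parameters, because
the mean is jointly continuous in these parameters and $\theta$.

By \eqref{mono}, $\var(\tau_{a,b})$ increases strictly with $b$ and with $-a$.
It tends to $0$ as $a\to0$ or $b\to0$, because a centered law on $[0,\infty)$
or $(-\infty,0]$ is a point mass. In particular $\beta$ is well defined, and
there is a unique $c_\delta$ with $\var(\tau_{-\infty,c_\delta})=1-\delta$. Put
$\rho_-=\tau_{-\infty,c_\delta}$ and $\rho_+=\tau_{-c_\delta,\infty}$. The
equation $\var(\tau_{a,b})=1-\delta$ has a unique solution $a=a(b)$ for
$b\in[c_\delta,\infty]$, and none for $b<c_\delta$. By symmetry, $a(\cdot)$ is
a monotone bijection onto $[-\infty,-c_\delta]$, and so it is continuous. Thus
$\cT_\delta$ is an arc from $\rho_-$ to $\rho_+$.

Of two members of $\cK$ with the same singular point $c$, one has a
log-concave density relative to the other. By \eqref{mono}, the singular point
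is therefore injective on $\cK_\delta$. If $c>c_\delta$, every such member has
variance at least $\var(\tau_{-\infty,c})>1-\delta$, and similarly if
$c<-c_\delta$. Now let $|c|<c_\delta$ and $\lambda\to\infty$. A nondegenerate
limit point $\mu$ of $\kappa_{c,\lambda}$ has $S(\mu)\subset\{c\}$. Also
$c\notin I_\mu$, since otherwise the jump $2\lambda$ of the slope would stay
bounded. So $\mu$ is $\tau_{-\infty,c}$ or $\tau_{c,\infty}$, and its variance
is below $1-\delta$. As $\kappa_{c,0}=\gamma$, some $\kappa_{c,\lambda}$ lies in
$\M_\delta$. The singular point is thus a continuous bijection from the compact
set $\cK_\delta$ onto $[-c_\delta,c_\delta]$, sending $\rho_\pm$ to
$\mp c_\delta$.
\end{proof}

\subsection{Proof of Lemma~\ref{sym}}\label{ssym}

Consider a centered density $f(x)=f(0)e^{-x^2/2-\theta x}$ on $(-a,b)$, where
now $0<a,b<\infty$. Centering forces $\theta$ and $b-a$ to have the same sign.

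\begin{lem}\label{third}
If $\theta\ge0$, then $\int x^3f\le(b-a)\int x^2f$.
\end{lem}

\begin{proof}
For $0\le s\le1$,
\[
 u(bs)=\int_s^1b^2zf(bz)\,dz,\qquad u(-as)=\int_s^1a^2zf(-az)\,dz.
\]
These agree at $s=0$, and $f(bz)/f(-az)$ is nonincreasing in $z$. Hence
$u(bs)\le u(-as)$. Note that $u$ decreases on $[0,b]$. For $0\le r\le a$, the
choice $s=1-r/a$ gives $u(b-r)\le u(bs)\le u(r-a)$. For $a\le r\le(a+b)/2$, the
inequality $u(b-r)\le u(r-a)$ holds by monotonicity. Reflecting about the
midpoint of $(-a,b)$, we obtain $\int(2y-(b-a))u(y)\,dy\le0$. By \eqref{stein},
this is the claim.
\end{proof}

The next lemma is a counterpart, for truncated Gaussians, of Fradelizi's lower
bound \cite{fr} for a log-concave density at its mean.

\begin{lem}\label{height}
If $\theta>0$, $f$ has variance $1-\delta$, and $g$ is the density of
$\tau_\delta$, then $f(0)\ge g(0)$.
\end{lem}

\begin{proof}
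Put $e_\theta(x)=e^{-x^2/2-\theta x}$ and $M_j=\int_{-a}^bx^je_\theta(x)\,dx$.
Starting from the given values, let $\theta$ decrease while $a,b$ solve
\[
 \frac{da}{d\theta}=-\frac{M_2}{(a+b)e_\theta(-a)},\qquad
 \frac{db}{d\theta}=\frac{M_2}{(a+b)e_\theta(b)} .
\]
Then
\[
 \frac{dM_j}{d\theta}=\frac{b^j-(-a)^j}{a+b}\,M_2-M_{j+1}.
\]
So $M_1$ stays zero, $M_0$ stays equal to $1/f(0)$, and $dM_2/d\theta\ge0$ by
Lemma~\ref{third}. As $\theta$ decreases, $a$ increases and $b$ decreases,
while $a\le b$ as long as $\theta\ge0$. The solution therefore stays in a
compact subset of $(0,\infty)^2$ and reaches $\theta=0$, where $a=b=:\beta_1$.
The law of $Z$ conditioned on $|Z|<\beta_1$ thus has density $f(0)$ at the
origin, and variance at most $1-\delta$. Hence $\beta_1\le\beta$, and
$f(0)\ge g(0)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sym}]
By reflection and by continuity along the arc, we may assume that
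$\nu=\tau_{-a,b}$ with $a<b<\infty$. Then $\theta>0$, and $a<\beta<b$ by
\eqref{mono}. For $x>0$ let $d(x)=f(x)+f(-x)-2g(x)$. On $(0,a)$,
Lemma~\ref{height} gives
\[
 e^{x^2/2}d(x)=2f(0)\cosh\theta x-2g(0)\ge0 .
\]
On $(a,\beta)$, the function $e^{x^2/2}d(x)=f(0)e^{-\theta x}-2g(0)$ is
decreasing. On $(\beta,\infty)$ we have $d\ge0$. Moreover
$\int_0^\infty d=\int_0^\infty x^2d=0$, and $d$ is not a.e.\ zero. So for some
$x_1<\beta$ we have $d\le0$ on $(x_1,\beta)$ and $d\ge0$ a.e.\ elsewhere.

Let $\ell$ be the affine function that agrees with $t^{p/2}$ at $t=x_1^2$ and
$t=\beta^2$. Then
\[
 \int|x|^pd\nu-\int|x|^pd\tau_\delta
 =\int_0^\infty\bigl(x^p-\ell(x^2)\bigr)d(x)\,dx .
\]
The integrand is nonpositive for $p\le2$, by concavity of $t^{p/2}$, and
nonnegative for $p\ge2$, by convexity.
\end{proof}

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\setcounter{prop}{0}
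\setcounter{rem}{0}

Harg\'e's inequality \cite{hg} holds for all convex functions on $\R^n$, not
only for functions of $v\cdot x$. Here we extend \eqref{low} to that setting.
Let $Z$ now be a standard Gaussian vector in $\R^n$ with density $\varphi_n$,
and let $X$ be a centered vector with a log-concave density relative to the law
of $Z$.

\begin{prop}\label{multi}
There is an absolute constant $c_0>0$ with the following property. If
$\operatorname{cov}(X)\le(1-\delta)\Id$ with $0<\delta<1$, then for every convex
$\psi$ on $\R^n$ with $E[\psi(Z)]<\infty$,
\[
 E[\psi(Z)]-E[\psi(X)]\ge
 \frac{c_0\,\delta}{\sqrt{n(n+\log(1/\delta))}}\bigl(E[\psi(Z)]-\psi(0)\bigr).
\]
\end{prop}

We use Eldan's stochastic localization \cite{el} in the following form; see
\cite{kl}. Let $B$ be a Brownian motion independent of $X$, let
$Y_s=sX+B_s$, and let $(\mathcal F_s)$ be the filtration of $(Y_s)$. Given
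$\mathcal F_s$, the law of $X$ is its original law reweighted by
$e^{Y_s\cdot x-s|x|^2/2}$. Its mean is $m_s=m(s,Y_s)$ for a smooth function
$m$, and its covariance is $\Sigma_s=\nabla_ym(s,Y_s)$. One has
$dm_s=\Sigma_s\,dW_s$ for an $(\mathcal F_s)$-Brownian motion $W$, and
$\Sigma_s+\int_0^s\Sigma_r^2\,dr$ is a martingale. In our situation the
Brascamp-Lieb inequality gives $0\le\nabla_ym(s,y)\le(1+s)^{-1}\Id$ for all
$y$.

\begin{proof}
Subtracting an affine function and approximating from below, we may assume
that $\psi$ is Lipschitz and $\psi\ge\psi(0)=0$. Put
$A_s=\Id-(1+s)\Sigma_s$, so that $0\le A_s\le\Id$. Its drift $-\Sigma_sA_s$ lies
between $-A_s/(1+s)$ and $0$. Hence
\[
 A_s\ge E[A_1\mid\mathcal F_s]\quad(s\le1),\qquad
 E[A_1]\ge\tfrac12A_0\ge\tfrac\delta2\Id .
\]
Let $h(s,x)=E[\psi(x+Z/\sqrt{1+s})]$. As $s\to\infty$, $m_s\to X$ in $L^2$ and
$h(s,\cdot)\to\psi$ uniformly. It\^o's formula and
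$\Id-(1+s)^2\Sigma_s^2\ge A_s$ give
\begin{align}
 E[\psi(Z)]-E[\psi(X)]
 &=\frac12\int_0^\infty E\tr\bigl[\bigl((1+s)^{-2}\Id-\Sigma_s^2\bigr)
 \nabla^2h(s,m_s)\bigr]ds\notag\\
 &\ge\frac18\int_0^1E\tr\bigl[A_1\nabla^2h(s,m_s)\bigr]ds.\label{ito}
\end{align}
Here $\nabla^2h(s,m)=\int q_s(x-m)\,\nabla^2\psi(dx)$, where $q_s$ is the
density of $Z/\sqrt{1+s}$ and $\nabla^2\psi$ is a positive semidefinite
matrix-valued measure.

By Harg\'e's inequality, which \eqref{ito} reproves,
$E[e^{|Y_1|^2/8}]\le E[e^{|Z|^2/4}]=2^{n/2}$. Define $L>0$ by
$L^2=8\log(2^{n/2+2}/\delta)$, and note that $L^2\ge2n$. Then
$P(|Y_1|>L)\le\delta/4$, so
\begin{equation}\label{A1}
 E[A_1;|Y_1|\le L]\ge\tfrac\delta4\Id .
\end{equation}
For $s\le1$ we have $Y_s=sY_1+(B_s-sB_1)$, with independent summands, and
$m(s,\cdot)$ is $1$-Lipschitz. Hence $y\mapsto E[m_s\mid Y_1=y]$ is
$s$-Lipschitz. It has mean zero under the law of $Y_1$, and
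$E[|Y_1|]\le\sqrt{2n}\le L$. So on $\{|Y_1|\le L\}$,
\[
 \bigl|E[m_s\mid Y_1]\bigr|\le2sL,\qquad
 E[|m_s|^2\mid Y_1]\le4s^2L^2+ns .
\]
We also have
$q_s(x-m)\ge\varphi_n(x)\exp(-s|x|^2/2+(1+s)x\cdot m-|m|^2)$. By Jensen's
inequality, on the same event,
\[
 E[q_s(x-m_s)\mid Y_1]\ge\varphi_n(x)
 \exp\bigl(-\tfrac12s|x|^2-4sL|x|-4s^2L^2-ns\bigr)\ge e^{-8}\varphi_n(x),
\]
provided that $s\le\sqrt n/(L(n+|x|^2))$. Since $A_1$ is a function of $Y_1$,
\eqref{ito} and \eqref{A1} yield
\[
 E[\psi(Z)]-E[\psi(X)]\ge\frac{e^{-8}\delta\sqrt n}{32L}
 \int\frac{\varphi_n(x)}{n+|x|^2}\,\tr\nabla^2\psi(dx).
\]
Now $x\cdot\nabla\psi(x)\ge\psi(x)\ge0$ a.e. Integration by parts shows that the
last integral is at least $N:=E[Z\cdot\nabla\psi(Z)/(n+|Z|^2)]$. Finally, apply
the identity $E[Z\cdot\nabla g(Z)]=E[(|Z|^2-n)g(Z)]$ to $g=\psi/(n+|x|^2)$. This
gives
\[
 N\ge E[\psi(Z)]-2nE\Bigl[\frac{\psi(Z)}{n+|Z|^2}\Bigr]\ge E[\psi(Z)]-2nN .
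\]
Thus $N\ge E[\psi(Z)]/(2n+1)$, and the proposition follows.
\end{proof}

\begin{rem}
For each $n$, the order $\delta/\sqrt{\log(1/\delta)}$ as $\delta\to0$ is
optimal: take independent coordinates with law $\tau_\delta$ and
$\psi(x)=|x_1|$. Some dependence on $n$ is unavoidable. Indeed, take independent
coordinates with law $\rho_+$ and $\psi(x)=\max_ix_i$. Each
$X_i+\delta/c_\delta$ is a standard normal variable conditioned to exceed a
constant, so it dominates $Z_i$ stochastically. Hence
$E[\psi(Z)]-E[\psi(X)]\le\delta/c_\delta$, whereas
$E[\psi(Z)]\sim\sqrt{2\log n}$. We have not determined the optimal dependence
on $n$.
\end{rem}

\end{document}
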